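\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{main}{Differentiable KAM Theorem}
\newtheorem*{step}{Step Lemma}
\newtheorem*{iter}{Iterative Lemma}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\n}[1]{\lvert #1\rvert}
\newcommand{\nn}[1]{\lVert #1\rVert}
\newcommand{\ipr}[1]{\langle #1\rangle}

\title{KAM below $C^n$ by real variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
P\"oschel showed that a rotational flow on the $n$-torus with diophantine
exponent~$\tau$ survives, up to a modifying term, all perturbations whose
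derivatives of order $\tau+1$ are small in a strong $L^2$-sense. We give a short
and self-contained proof of this theorem. It solves the linear equation for the
inverse of the conjugacy by explicit corrections, and it needs neither complex
domains nor the solution of a nonlinear equation at each step.
\end{abstract}

Let $N=\om_1\partial_1+\dots+\om_n\partial_n$ be a constant vector field on the
torus $\T^n=\R^n/2\pi\Z^n$, which we identify with its frequency vector~$\om$.
Given a perturbation~$P$, one looks for a constant vector field~$Y$, the
modifying term of Moser~\cite{Mo66,Mo67}, such that $N+P-Y$ is conjugate to~$N$.

The frequencies are taken to be diophantine,
\[
  \n{\ipr{k,\om}}\ge\alpha\n{k}^{-\tau},\qquad 0\ne k\in\Z^n,
\]
where $\alpha>0$ and $\tau\ge n-1$, and where $\n k$ may be the sum norm, the
euclidean norm or the maximum norm. The perturbation is a real vector field
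\[
  P=\sum_{k\ne0}p_ke_k,\qquad e_k=\mathrm e^{\mathrm i\ipr{k,x}},
\]
a mean value being absorbed by~$Y$. For an integer $b\ge2$ its size is given by
\[
  \nn{P}_{r,b}=\sum_{\nu\ge0}
  \biggl(\,\sum_{b^{\nu-1}<\n k\le b^\nu}\n{p_k}^2\n k^{2r}\biggr)^{1/2}.
\]
The following is the main result of P\"oschel~\cite{P-21}.

\begin{main}
Let $\om$ be diophantine with exponent~$\tau$, and let $b\ge2$ be any integer.
If\/ $\nn{P}_{\tau+1,b}$ lies below a positive bound depending only on
$n,\tau,\alpha,b$, then there are a constant vector field $Y$ and a
$C^1$-diffeomorphism $\Psi$ of\/ $\T^n$ with
\[
  \Psi^*(N+P-Y)=N.
\]
Moreover, $\n Y$ and the $C^1$-norm of\/ $\Psi-\id$ are
$O(\nn{P}_{\tau+1,b})$.
\end{main}

For $\tau=n-1$ this covers perturbations which are not of class~$C^n$; see Tong
and Li~\cite{TL} for their precise regularity. The only earlier proof we know of
in this generality is that of~\cite{P-21}. It works with two analytic norms on
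shrinking complex strips, and it obtains each transformation from a nonlinear
fixed point problem. Paulusch~\cite{Pa} treats the special case of Dini continuous
derivatives of order~$n$ by way of an analytic KAM theorem. The paradifferential
method of Alazard and Shao~\cite{AS} dispenses with the KAM iteration, but asks
for more derivatives.

Our proof rests on two choices. First, the unknown is $\Phi=\Psi^{-1}$, for which
the conjugacy equation reads
\begin{equation}\label{conj}
  D\Phi\cdot(N+P-Y)=N.
\end{equation}
This is linear in~$\Phi$, and $P$ is not composed with anything. So each
correction, and the error it leaves, is given by a formula, and there are no
Taylor remainders to estimate. Second, we use a fixed number of real derivatives,
each divided by the current cut off order~$K$. In these norms $D\Phi$ stays in one
and the same ball during the whole iteration, although the limit is only claimed
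to be~$C^1$. So the plain chain and product rules take the place of all
estimates on complex strips.

Several ingredients are borrowed. From~\cite{P-21} we keep the plan of feeding in
one Fourier block of $P$ per step, and the use of R\"ussmann's estimate for sums
of small divisors~\cite{R-75,R-76}, whose short proof we include. Iterations
without rapid convergence go back to R\"ussmann~\cite{R-10}, see
also~\cite{P-11}, and the control of cut offs by a higher real norm to Nash and
Moser~\cite{Mo62}. The algebra of our step is that of pushing forward a vector
field. It was used in Sobolev spaces by Feola, Giuliani, Montalto and
Procesi~\cite{FGMP}, within a Newton scheme that requires smallness of more than
$2\tau+n/2$ derivatives. The point of this note is that in the scaled norms this
simple step already reaches the exponent~$\tau+1$.


\section{Norms}

Put $r=\tau+1$, and let $m$ be the least integer with $m>r$. The letter $c$ stands
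for various constants which depend only on $n,\tau,\alpha$. In particular, they
do not depend on~$b$ or on any cut off order. Vectors carry the euclidean norm,
matrices the operator norm, and $\nn f$ is the $L^2$-norm for the normalized
Lebesgue measure on~$\T^n$.

For a smooth function $f$ on $\T^n$ with vector or matrix values and $K\ge1$ let
\[
  \n f_K=\max_{\n\sigma\le m}K^{-\n\sigma}\sup\n{\partial^\sigma f},
  \qquad
  \nn f_K=\max_{\n\sigma\le m}K^{-\n\sigma}\nn{\partial^\sigma f},
\]
where $\n\sigma$ is the order of the multi-index~$\sigma$. Both norms are
nonincreasing in~$K$, and by the product rule
\begin{equation}\label{prod}
  \n{fg}_K\le2^m\n f_K\n g_K,\qquad \nn{fg}_K\le2^m\n f_K\nn g_K.
\end{equation}
By a \emph{torus map} we mean a smooth map $\Phi\colon\R^n\to\R^n$ such that
$\Phi-\id$ is $2\pi$-periodic in each variable.

\begin{lem}\label{comp}
A torus map with $\n{D\Phi-I}_K\le1/2$ is a diffeomorphism of\/~$\T^n$, and
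\[
  \n{f\circ\Phi^{\pm1}}_K\le c\,\n f_K,\qquad
  \nn{f\circ\Phi^{\pm1}}_K\le c\,\nn f_K.
\]
\end{lem}

\begin{proof}
As $\Phi-\id$ has Lipschitz constant at most $1/2$, the map $\Phi$ is a
diffeomorphism with $\n{(D\Phi)^{-1}}\le2$. The rescaled map $F(x)=K\Phi(x/K)$ has
derivatives of orders $1,\dots,m$ bounded by~$3/2$. Those of $F^{-1}$ are then
bounded by~$c$, by repeated differentiation of $D(F^{-1})=(DF)^{-1}\circ F^{-1}$.
So for $\varphi=\Phi^{\pm1}$ we have
$\n{\partial^\sigma\varphi}\le cK^{\n\sigma-1}$ for $1\le\n\sigma\le m$, and the
chain rule gives the pointwise bound
\[
  K^{-\n\sigma}\n{\partial^\sigma(f\circ\varphi)}
  \le c\sum_{\n\kappa\le m}K^{-\n\kappa}\n{(\partial^\kappa f)\circ\varphi},
  \qquad \n\sigma\le m.
\]
Now take suprema, or take $L^2$-norms and use $\n{\det D\varphi}\ge2^{-n}$.
\end{proof}


\section{Small Divisors and Truncation}

For $f=\sum f_ke_k$ and $M\ge1$ we write $\Pi_Mf=\sum_{\n k\le M}f_ke_k$.

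\begin{lem}\label{sd}
For every smooth real vector field $Q$ with mean value zero there is a real
trigonometric polynomial $w$ such that
\[
  Dw\cdot N=-\Pi_MQ,\qquad \n w_M+\n{Dw}_M\le cM^r\nn Q.
\]
\end{lem}

\begin{proof}
The equation is solved by the coefficients $w_k=\mathrm iQ_k/\ipr{k,\om}$ for
$0<\n k\le M$, and $w_{-k}=\bar w_k$. The numbers $\ipr{k,\om}$ with $\n k\le M$
include zero, and any two of them are at least $d=\alpha(2M)^{-\tau}$ apart. Hence
the $j$-th one on either side of zero has modulus at least~$jd$, and
\[
  \sum_{0<\n k\le M}\frac1{\ipr{k,\om}^2}\le2\sum_{j\ge1}\frac1{(jd)^2}
  \le\frac4{d^2}.
\]
So $\sum\n{w_k}\le cM^\tau\nn Q$ by Cauchy--Schwarz. Each partial derivative
increases this sum by a factor of at most~$M$, which gives the claim.
\end{proof}

\begin{lem}\label{cut}
For smooth $f$ and $M\ge K$,
\[
  \nn{\Pi_Kf}_K=\nn{\Pi_Kf},\qquad
  \nn{f-\Pi_Mf}_M\le c\,(K/M)^m\nn f_K.
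\]
\end{lem}

\begin{proof}
Let $\n\sigma\le m$. For $\n k\le K$ we have $K^{-\n\sigma}\n{k^\sigma}\le1$, so
the first claim follows from Parseval's identity. For $\n k>M$ we have
$M^{-\n\sigma}\n{k^\sigma}\le(\n k/M)^m$, so
\[
  M^{2m}\nn{f-\Pi_Mf}_M^2\le\sum_k\n k^{2m}\n{f_k}^2
  \le c\sum_{i=1}^n\nn{\partial_i^mf}^2\le cK^{2m}\nn f_K^2.
  \qedhere
\]
\end{proof}


\section{Outline and Step Lemma}

Suppose $\Phi$ solves $D\Phi\cdot X=N$ for some vector field $X$ up to a small
error. We subtract a constant $Z$ from $X$ so that $\Phi$ carries $X-Z$ into
$N+Q$ with $Q$ of mean value zero. Then we add $w\circ\Phi$ to~$\Phi$, with $w$
from Lemma~\ref{sd}. What is left of the error is the tail of~$Q$ and the product
$Dw\cdot Q$. Passing from the scale $K$ to the scale $bK$ gains a factor $b^{-m}$
on the tail, while the small divisors cost only a factor~$b^r$.

\begin{step}
There is a constant $C\ge2^{m+1}$, depending only on $n,\tau,\alpha$, with the
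following property. Let $K\ge1$ and $M=bK$ with $b\ge2$. Let $X$ be a smooth
vector field, $\Phi$ a torus map with $\n{D\Phi-I}_K\le1/2$, and
\[
  \ep=K^r\nn{D\Phi\cdot X-N}_K.
\]
Then there are a constant vector field $Z$ and a torus map $\Phi_+=\Phi+v$ with
\[
  \n Z\le C\ep,\qquad \n v_M+\n{Dv}_M\le Cb^r\ep,
\]
such that
\[
  M^r\nn{D\Phi_+\cdot(X-Z)-N}_M\le C\,(b^{r-m}+b^{2r}\ep)\,\ep.
\]
\end{step}

\begin{proof}
Let $E=D\Phi\cdot X-N$. The mean value of the matrix $D\Phi\circ\Phi^{-1}$ is
within $1/2$ of~$I$, so it has an inverse of norm at most~$2$. Hence there is a
unique $Z\in\R^n$ for which
\[
  Q=(E-D\Phi\cdot Z)\circ\Phi^{-1}
\]
has mean value zero, and $\n Z\le2\nn{E\circ\Phi^{-1}}$. By Lemma~\ref{comp},
\[
  \n Z+\nn Q_K\le c\,\nn E_K=cK^{-r}\ep.
\]

Take $w$ from Lemma~\ref{sd}, so that $\n w_M+\n{Dw}_M\le cb^r\ep$, and put
$v=w\circ\Phi$. Then $Dv=(Dw\circ\Phi)\cdot D\Phi$. Since $M\ge K$,
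Lemma~\ref{comp} applies to $\Phi$ at the scale $M$ as well, and together
with~\eqref{prod} it gives $\n v_M+\n{Dv}_M\le cb^r\ep$.

By the definition of $Q$ we have $D\Phi\cdot(X-Z)=(N+Q)\circ\Phi$. Therefore
\begin{align*}
  D\Phi_+\cdot(X-Z)-N
  &=\bigl((I+Dw)(N+Q)-N\bigr)\circ\Phi\\
  &=(Q-\Pi_MQ+Dw\cdot Q)\circ\Phi.
\end{align*}
By Lemmas~\ref{comp} and~\ref{cut} and by~\eqref{prod}, the norm
$\nn{\,\cdot\,}_M$ of the last expression is at most
\[
  c\,(b^{-m}+\n{Dw}_M)\nn Q_K\le c\,(b^{-m}+b^r\ep)K^{-r}\ep.
\]
It remains to multiply by $M^r=b^rK^r$.
\end{proof}


\section{Iteration}

If $b$ is replaced by a power of itself, then consecutive blocks in the definition
of $\nn P_{r,b}$ are merged, and this norm does not increase. As $m>r$ and $C$ is
independent of~$b$, we may thus assume that
\begin{equation}\label{base}
  Cb^{r-m}\le1/4.
\end{equation}
For $\nu\ge0$ let
\[
  K_\nu=b^\nu,\qquad P_\nu=\Pi_{K_\nu}P,\qquad
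  \rho_\nu=K_\nu^r\nn{P_\nu-P_{\nu-1}},
\]
with $P_{-1}=0$. Since $K_\nu\le b\n k$ on the $\nu$-th block,
\[
  \rho=\sum_{\nu\ge0}\rho_\nu\le b^r\nn P_{r,b}.
\]

We start with $\Phi_0=\id$ and $Y_0=0$. Given $\Phi_\nu$ and $Y_\nu$, we apply the
Step Lemma to $\Phi_\nu$ and $X=N+P_\nu-Y_\nu$ at the scale~$K_\nu$, so that its
$\ep$ is
\[
  \ep_\nu=K_\nu^r\nn{E_\nu}_{K_\nu},\qquad
  E_\nu=D\Phi_\nu\cdot(N+P_\nu-Y_\nu)-N.
\]
With the resulting $v_\nu$ and $Z_\nu$ we put $\Phi_{\nu+1}=\Phi_\nu+v_\nu$ and
$Y_{\nu+1}=Y_\nu+Z_\nu$.

\begin{iter}
If\/ $8C^2b^{2r}\rho\le1$, then this construction can be continued indefinitely,
and for all $\nu\ge0$,
\[
  \n{D\Phi_\nu-I}_{K_\nu}\le1/2,\qquad \ep_0+\dots+\ep_\nu\le2C\rho.
\]
\end{iter}

\begin{proof}
We have $E_0=P_0$, so $\ep_0=\rho_0$ by Lemma~\ref{cut}, and both inequalities
hold for $\nu=0$. Assume they hold up to~$\nu$. Then the Step Lemma applies, and
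since the norms are nonincreasing in~$K$,
\[
  \n{D\Phi_{\nu+1}-I}_{K_{\nu+1}}
  \le\sum_{\mu\le\nu}\n{Dv_\mu}_{K_{\mu+1}}
  \le Cb^r\sum_{\mu\le\nu}\ep_\mu\le2C^2b^r\rho\le1/2.
\]
For $\mu\le\nu$ we write
\[
  E_{\mu+1}=\bigl(D\Phi_{\mu+1}\cdot(N+P_\mu-Y_{\mu+1})-N\bigr)
  +D\Phi_{\mu+1}\cdot(P_{\mu+1}-P_\mu).
\]
The first term is estimated by the Step Lemma, where we have~\eqref{base} and
$Cb^{2r}\ep_\mu\le2C^2b^{2r}\rho\le1/4$. The second is estimated by~\eqref{prod}
and the first part of Lemma~\ref{cut}, where
$2^m\n{D\Phi_{\mu+1}}_{K_{\mu+1}}\le C$. The result is
\[
  \ep_{\mu+1}\le\tfrac12\ep_\mu+C\rho_{\mu+1},\qquad 0\le\mu\le\nu.
\]
Adding these inequalities to $\ep_0=\rho_0$ we find that
$S=\ep_0+\dots+\ep_{\nu+1}$ satisfies $S\le S/2+C\rho$. So $S\le2C\rho$.
\end{proof}


\section{Convergence}

Let $8C^2b^{3r}\nn P_{r,b}\le1$, so that the Iterative Lemma applies. As
$\sum\ep_\nu\le2C\rho$, the bounds for $Z_\nu$ and $v_\nu$ show that $Y_\nu$
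converges to some~$Y$, and that $\Phi_\nu$ converges in $C^1$ to some~$\Phi$, with
\[
  \n Y\le2C^2\rho,\qquad
  \sup\n{\Phi-\id}+\sup\n{D\Phi-I}\le2C^2b^r\rho\le1/2.
\]
Hence $\Phi$ is a $C^1$-diffeomorphism of~$\T^n$, and $\Psi=\Phi^{-1}$ obeys the
same estimate with twice the bound.

By Cauchy--Schwarz and $r\ge n$,
\[
  \sup\n{P_\nu-P_{\nu-1}}\le(3K_\nu)^{n/2}\nn{P_\nu-P_{\nu-1}}\le c\rho_\nu,
\]
so $P$ is continuous and the uniform limit of the~$P_\nu$. Thus $E_\nu$ converges
uniformly to $D\Phi\cdot(N+P-Y)-N$. On the other hand,
$\nn{E_\nu}\le\ep_\nu\to0$. So \eqref{conj} holds at every point, and
\[
  \Psi^*(N+P-Y)=\bigl(D\Phi\cdot(N+P-Y)\bigr)\circ\Psi=N.
\]
The theorem is proved.\qed


\begin{thebibliography}{99}

\bibitem{AS}
T.~Alazard and C.~Shao,
KAM via standard fixed point theorems.
arXiv:2312.13971.

\bibitem{FGMP}
R.~Feola, F.~Giuliani, R.~Montalto and M.~Procesi,
Reducibility of first order linear operators on tori via Moser's theorem.
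\emph{J. Funct. Anal.} 276 (2019), 932--970. arXiv:1801.04224.

\bibitem{Mo62}
J.~Moser,
On invariant curves of area-preserving mappings of an annulus.
\emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1962), 1--20.

\bibitem{Mo66}
J.~Moser,
A rapidly convergent iteration method and non-linear differential equations~II.
\emph{Ann. Scuola Norm. Sup. Pisa} (3) 20 (1966), 499--535.

\bibitem{Mo67}
J.~Moser,
Convergent series expansions for quasi-periodic motions.
\emph{Math. Ann.} 169 (1967), 136--176.

\bibitem{Pa}
J.~Paulusch,
Linearization of vector fields on the $n$-torus of class $C^n$ with Dini
continuous highest derivatives.
arXiv:2611.36224.

\bibitem{P-11}
J.~P\"oschel,
KAM \`a la R.
\emph{Regul. Chaotic Dyn.} 16 (2011), 17--23.

\bibitem{P-21}
J.~P\"oschel,
KAM below $C^n$.
arXiv:2104.01866.

\bibitem{R-75}
H.~R\"ussmann,
On optimal estimates for the solutions of linear partial differential equations
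of first order with constant coefficients on the torus.
\emph{Lecture Notes in Phys.} 38, Springer, 1975, 598--624.

\bibitem{R-76}
H.~R\"ussmann,
Note on sums containing small divisors.
\emph{Comm. Pure Appl. Math.} 29 (1976), 755--758.

\bibitem{R-10}
H.~R\"ussmann,
KAM iteration with nearly infinitely small steps in dynamical systems of
polynomial character.
\emph{Discrete Contin. Dyn. Syst. Ser.~S} 3 (2010), 683--718.

\bibitem{TL}
Z.~Tong and Y.~Li,
Sharp regularity of a weighted Sobolev space over $\T^n$ and its relation to
finitely differentiable KAM theory.
arXiv:2604.04665.

\end{thebibliography}

\end{document}
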